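# The capability threshold for groups of class two and prime exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a minimally $n$-generated group of class at most two and odd prime exponent $p$, with $\rho$ independent commutator relations. Magidin proved that $G$ is capable when $\rho$ is below a bound of order $n^{2/3}$. We raise this bound to $n+(2-o(1))n/\log_2 n$, and show that both terms are best possible for a criterion valid for all odd primes. For a fixed prime, the threshold is asymptotic to $c_pn$, where $c_p>1$ and $c_p\to1$ as $p\to\infty$. We also determine the threshold exactly for $n\le 8$, which answers both questions posed in Magidin's paper.

## 1. Introduction

A group is *capable* if it is isomorphic to $H/Z(H)$ for some group $H$. Throughout, $p$ is an odd prime and $G$ is a finite noncyclic group of class at most two and exponent $p$. Put
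$$n=\operatorname{rank}G^{\rm ab},\qquad \rho=\binom n2-\operatorname{rank}[G,G].$$
Thus $\rho$ is the number of independent relations among the commutators of a minimal generating set.

All such groups with $n\le3$ are capable. For $n\ge4$, let $\mu_p(n)$ be the least value of $\rho$ attained by a non-capable group. Non-capable groups exist for every $\rho$ with $\mu_p(n)\le\rho<\binom n2$ [M, §8]. So finding $\mu_p(n)$ amounts to finding the best sufficient condition for capability in terms of these two ranks.

### Previous results

Heineken and Nikolova [HN] gave a necessary condition for capability in terms of ranks. Ellis [E] gave a sufficient condition in terms of the shape of the relations.

The best sufficient condition in terms of ranks that I know of is due to Magidin [M, Theorem 5.26]. It says that $G$ is capable if $f(\rho+1)<n$, where
$$f\left(\binom T2+s\right)=\binom T3+\binom s2\qquad(0\le s\le T).$$
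In the other direction, [M, §8] gives $\mu_p(n)\le 2n-3$ and $\mu_p(8)\le11$. Iterating the amalgamated coproduct used for the latter bound gives $\mu_p(n)\le \frac32n+O(1)$. The known range was therefore
$$\left(\tfrac12-o(1)\right)(6n)^{2/3}\le\mu_p(n)\le\tfrac32n+O(1).$$

Magidin also showed that $\mu_p(4)=5$ and $\mu_p(5)=7$. He asked whether his criterion is sharp, and in particular whether there is a non-capable group with $n=6$ and $\rho=8$ [M, Questions 8.1 and 8.2].

### New results

**Theorem A.** *The group $G$ is capable if $\rho\le n$, or if*
$$\rho+1\le n+\frac{2n}{\log_2n+8\ln(\log_2n+9)}.$$

**Theorem B.** *As $n\to\infty$, uniformly over odd primes $p\ge\sqrt{\ln n\,\ln\ln n}$,*
$$\mu_p(n)=n+\frac{2n}{\log_2n}+O\!\left(\frac{n\log\log n}{(\log n)^2}\right).$$
*The same formula holds for $\min_p\mu_p(n)$.*

**Theorem C.** *For each odd prime $p$, the limit $c_p=\lim_{n\to\infty}\mu_p(n)/n$ exists, and*
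$$1+\frac1{p\,16^{p-1}}\le c_p\le1+\frac1{2p-2}.$$
*Moreover, $c_p=1+O(p^{-2}\log p)$.*

**Theorem D.** *For every odd prime $p$,*
$$\mu_p(6)=9,\qquad \mu_p(7)=\mu_p(8)=11.$$

Theorem D answers both of Magidin's questions in the negative. Since $f(n+2)\ge n$ for $n\ge7$, Theorems A and D cover every case of his criterion with $n\ge6$. The exact value of $c_p$ is not determined here.

The proofs turn non-capability into a Lefschetz property of a module over an exterior algebra. The main step is Theorem 4, a strict log-concavity inequality for semistable modules.

## 2. From groups to exterior algebras

We use one result from group theory. Let $U=\mathbb F_p^n$. A choice of minimal generators of $G$ gives a commutator map $\Lambda^2U\to[G,G]$, whose kernel $X$ has dimension $\rho$. Every subspace of $\Lambda^2U$ arises in this way. Let $J\subseteq\Lambda^2U\otimes U$ be spanned by the elements
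$$(a\wedge b)\otimes c+(b\wedge c)\otimes a+(c\wedge a)\otimes b .$$

**Magidin's criterion** [M, Theorem 3.9]. *The group $G$ is not capable if and only if some $v\in\Lambda^2U\setminus X$ satisfies $v\otimes U\subseteq X\otimes U+J$.*

A *Lefschetz algebra of type $(n,y)$* is a graded associative algebra $A=\mathbb F_p\oplus A_1\oplus A_2\oplus A_3$ such that:

- $\dim A_1=n$ and $\dim A_2=y$;
- $a^2=0$ for all $a\in A_1$;
- for some $\omega$ in the span of $A_1A_1$, multiplication $\omega:A_1\to A_3$ is injective.

**Lemma 1.** *A non-capable group with parameters $n,\rho$ yields a Lefschetz algebra of type $(n,\rho+1)$. A Lefschetz algebra of type $(n,y)$ with $n\ge2$ yields a non-capable group with the same $n$ and with $\rho\le y-1$.*

*Proof.* Put $P=U^*$. Taking annihilators, pairs $X\subset Y\subseteq\Lambda^2U$ with $\dim Y/X=1$ correspond to pairs
$$I=Y^\perp\ \subset\ I\oplus\langle\omega\rangle=X^\perp\subseteq\Lambda^2P.$$
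The annihilator of $J$ is the kernel $K$ of the multiplication map $\Lambda^2P\otimes P\to\Lambda^3P$. Hence $Y\otimes U+J=X\otimes U+J$ if and only if
$$(I\otimes P)\cap K=\bigl((I\oplus\langle\omega\rangle)\otimes P\bigr)\cap K.$$
This says that, for $a\in P$,
$$\omega a\in IP\ \Longrightarrow\ a=0.\tag{1}$$

If $G$ is not capable, take $Y=X+\langle v\rangle$. Then $\Lambda P/(I)$, truncated above degree three, is a Lefschetz algebra of type $(n,\rho+1)$.

Conversely, given $A$, put $P=A_1$ and $I=\ker(\Lambda^2P\to A_2)$, and lift $\omega$ to $\Lambda^2P$. Then (1) holds, and in particular $\omega\notin I$. So $X=(I\oplus\langle\omega\rangle)^\perp$ defines a non-capable group, and $\dim X\le y-1$. ∎

### Modules

For the lower bounds we work over $\overline{\mathbb F}_p$. Let $P$ be a finite-dimensional vector space. A *module* means a finite-dimensional graded $\Lambda P$-module
$$M=M_0\oplus M_1\oplus M_2,$$
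and all submodules are graded. We write $x(M),y(M),z(M)$ for the three dimensions, or just $x,y,z$. The dual module $M^*$ has components $M_2^*,M_1^*,M_0^*$, with $P$ acting by transposes.

Call $M$ *Lefschetz of size $n\ge1$* if $x=z=n$ and some $\omega\in\Lambda^2P$ acts bijectively from $M_0$ to $M_2$.

Suppose that $\omega$ has rank $n\geq 1$ on an arbitrary module. Restrict $M_0$ to a complement of $\ker\omega$, and factor $M_2$ by a complement of $\omega M_0$. This gives a Lefschetz module of size $n$ with the same middle component. By Lemma 1 and extension of scalars, it follows that:

$$\text{a non-capable group yields a Lefschetz module of size $n$ with $y=\rho+1$.}\tag{2}$$

Let $r$ and $s$ be the maximal ranks of elements of $P$ on $M_0$ and on $M_1$, respectively. A general $a\in P$, meaning any $a$ in a suitable dense Zariski-open set, attains both. Since $a^2=0$,
$$r+s\le y.$$
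Duality interchanges $r$ and $s$.

The next lemma is a standard fact about spaces of matrices, going back to Flanders [F].

**Lemma 2.** *If $a\in P$ has maximal rank on $M_i$, then $P\cdot\ker(a|M_i)\subseteq aM_i$.*

*Proof.* Let $av_1,\dots,av_h$ be a basis of $aM_i$. Suppose that $av=0$ and $cv\notin aM_i$. The vectors
$$(a+tc)v_1,\ \dots,\ (a+tc)v_h,\ cv$$
are independent at $t=0$, and hence for some $t\ne0$. As $(a+tc)v=tcv$, the element $a+tc$ has rank greater than $h$, a contradiction. ∎

Write $K_a=\ker(a|M_0)$. For general $a$, Lemma 2 shows that
$$M^a=K_a\oplus aM_0\oplus aM_1$$
is a submodule. Its dimensions are $(x-r,\,r,\,s)$.

## 3. Strict log-concavity

Suppose that $x,z>0$. For a submodule $S\subseteq M$, put
$$u(S)=x(S)/x,\qquad v(S)=z(S)/z.$$
Call $M$ *semistable* if $u(S)\le v(S)$ for every $S$. This is an instance of King's notion of semistability [K]. Lefschetz modules are semistable, because $\omega$ embeds $S_0$ in $S_2$.

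If $M$ is semistable, the submodule generated by $M_0$ contains $M_2$. Hence $r,s\ge1$ and $y\ge2$.

The *gap* of a semistable module is the largest $d\in[0,1]$ such that
$$u(S)\bigl(1-v(S)\bigr)\le(1-d)\,v(S)\bigl(1-u(S)\bigr)\quad\text{for all submodules }S.\tag{3}$$
Passing from $S$ to its annihilator in $M^*$ replaces $(u,v)$ by $(1-v,1-u)$. So $M^*$ is also semistable and has the same gap.

Inequality (3) can be rewritten as $u\le v\,(1-d(1-u))$. For submodules $S\subseteq T$, it therefore gives
$$u(S)\le v(S)\bigl(1-d(1-u(T))\bigr).\tag{4}$$

**Lemma 3.** *Let $M$ be semistable with gap $d<1$. Then there is a submodule $C$ such that $C$ and $M/C$ are both semistable, and*
$$x(C)\,z(M/C)=(1-d)\,z(C)\,x(M/C).$$

*Proof.* Only finitely many pairs $(u,v)$ occur. By maximality of $d$, some submodule $C$ gives equality in (3) with both sides positive. This is the stated equation, and it implies $0<u(C)\le v(C)<1$.

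For $T=C$, inequality (4) becomes $u(S)\le v(S)\,u(C)/v(C)$. Thus $C$ is semistable. The annihilator of $C$ gives equality in (3) for $M^*$, so the same argument shows that $(M/C)^*$ is semistable. Hence so is $M/C$. ∎

For $L\ge0$, define $E=E(L)\in(0,\frac14]$ by
$$L=\frac2E-8+8\ln(4E).\tag{5}$$
The right side decreases from $\infty$ to $0$ on this interval, so $E$ is well defined. For $L>0$,
$$E'(L)=-\frac{E^2}{2(1-4E)}.\tag{6}$$
In particular, $E$ is decreasing and convex. Put $\varepsilon(y)=E(\log_2y)$, so that $\varepsilon(y)\sim2/\log_2y$.

**Theorem 4.** *Every semistable module satisfies*
$$\sqrt{xz}\le\bigl(1-\varepsilon(y)\bigr)\,y.$$

*Proof.* Take a counterexample $M$ with $y$ minimal, and let $d$ be its gap. Put
$$g=\sqrt{xz},\qquad \varepsilon=\varepsilon(y)<\tfrac14,\qquad \gamma=\frac1{1-\varepsilon}.$$
Then $\gamma g>y$. Since $\varepsilon(\cdot)$ is decreasing, every semistable module $S$ with $y(S)<y$ satisfies
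$$y(S)\ge\gamma\sqrt{x(S)z(S)}.\tag{7}$$

We will show that the gap is small, and then split $M$ by Lemma 3.

**Step 1.** *Let $N$ be a module with $y(N)<y$, and let $\sigma>0$. If $z(S)\ge\sigma x(S)$ for all submodules $S\subseteq N$, then $y(N)\ge\gamma\sqrt\sigma\,x(N)$.*

This is the usual Harder–Narasimhan argument. We use induction on $x(N)$, the case $x(N)=0$ being trivial.

Choose $S$ with $x(S)>0$ minimizing $\sigma'=z(S)/x(S)$. Then $\sigma'\ge\sigma$ and $S$ is semistable, so (7) gives $y(S)\ge\gamma\sqrt\sigma\,x(S)$. For every submodule $T\supseteq S$,
$$z(T)-z(S)\ge\sigma'\bigl(x(T)-x(S)\bigr).$$
So the induction hypothesis applies to $N/S$. Adding the two inequalities proves the claim.

**Step 2.** *We have $d<4\varepsilon$.*

Let $a$ be general, and suppose first that $r<x$. By (4) with $T=M^a$, every submodule $S\subseteq M^a$ satisfies
$$z(S)\ge\frac{z}{x(1-dr/x)}\,x(S).$$
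Also $y(M^a)=r<y$. Step 1 therefore gives
$$\gamma g\left(1-\frac rx\right)\le r\sqrt{1-\frac{dr}x}\le r\left(1-\frac{dr}{2x}\right).$$
This holds trivially when $r=x$ as well.

Put $w=r+s$. Since $w\le y<\gamma g$, we may replace $\gamma g$ by $w$ on the left. Rearranging gives the first of the following inequalities, and the same argument for $M^*$ gives the second:
$$x\le\frac rs\left(w-\frac{dr}2\right),\qquad z\le\frac sr\left(w-\frac{ds}2\right).$$
Multiplying them and using the arithmetic–geometric mean inequality, we get
$$g\le w\left(1-\frac d4\right)\le y\left(1-\frac d4\right).$$
As $g>(1-\varepsilon)y$, it follows that $d<4\varepsilon$.

**Step 3.** *Splitting the module.*

Since $d<4\varepsilon<1$, Lemma 3 applies. Let $(x_i,y_i,z_i)$, for $i=1,2$, be the dimensions of $C$ and $M/C$. Put
$$g_i=\sqrt{x_iz_i},\qquad t=y_1/y,\qquad \theta=1-d.$$
Both modules are semistable, so $2\le y_i<y$. By minimality,
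$$g_i\le(1-\varepsilon(y_i))\,y_i.$$

From $x_1z_2=\theta x_2z_1$ we obtain
$$g^2-(g_1+g_2)^2=\bigl(\theta^{1/2}+\theta^{-1/2}-2\bigr)g_1g_2.$$
By Step 2,
$$\theta^{1/2}+\theta^{-1/2}-2=\frac{d^2/\theta}{\theta^{1/2}+\theta^{-1/2}+2}\le\frac{d^2}{4(1-d)}\le\frac{4\varepsilon^2}{1-4\varepsilon}.$$
We also have $g\ge g_1+g_2$. Since $g_i\le y_i$,
$$\frac{g_1g_2}{g_1+g_2}\le\frac{y_1y_2}{y_1+y_2}=t(1-t)y.$$
Dividing the identity for $g^2-(g_1+g_2)^2$ by $g+g_1+g_2$ now gives
$$g\le g_1+g_2+\frac{2\varepsilon^2}{1-4\varepsilon}\,t(1-t)\,y.\tag{8}$$

Let $H(t)=-t\log_2t-(1-t)\log_2(1-t)$. Convexity of $E$, formula (6), and the standard inequality $H(t)\ge4t(1-t)$ give
$$t\,\varepsilon(y_1)+(1-t)\,\varepsilon(y_2)\ \ge\ \varepsilon+\frac{\varepsilon^2}{2(1-4\varepsilon)}H(t)\ \ge\ \varepsilon+\frac{2\varepsilon^2}{1-4\varepsilon}\,t(1-t).$$
Consequently
$$g_1+g_2\le(1-\varepsilon)y-\frac{2\varepsilon^2}{1-4\varepsilon}\,t(1-t)\,y.$$
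Together with (8), this yields $g\le(1-\varepsilon)y$, a contradiction. ∎

## 4. Small modules and the proof of Theorem A

**Lemma 5.** *In a Lefschetz module of size $k\le2$, there are $a,b\in P$ with $\dim(aM_0+bM_0)=2k$.*

*Proof.* It suffices to find $a,b$ such that $ab$ is injective on $M_0$. Indeed, $av+bw=0$ implies $abv=abw=0$.

Fix bases of $M_0$ and $M_2$. Then $Q(\eta)=\det(\eta:M_0\to M_2)$ is a nonzero form of degree $k$ on $\Lambda^2P$. We need a decomposable bivector on which $Q$ does not vanish. This is immediate if $k=1$.

Let $k=2$. The polar form $B$ of $Q$ is nonzero. It has rank at most $4$, because it is pulled back from the space of $2\times2$ matrices.

Suppose that $Q$ vanishes on all decomposable bivectors. Then $B(ab,ad)=0$ for all $a,b,d$, so
$$(a,b,c,d)\longmapsto B(ab,cd)$$
is a nonzero alternating form. Choose a four-dimensional subspace $P'\subseteq P$ on which it is nonzero. On $\Lambda^2P'$, the form $B$ is a nonzero multiple of the wedge pairing, which has rank $6$. This is a contradiction. ∎

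**Proposition 6.** *A Lefschetz module of size $n\le8$ has $r,s\ge3n/4$. In particular, $y\ge2\lceil3n/4\rceil$.*

*Proof.* Take a counterexample with $n$ minimal, and then with $y$ minimal. By duality, assume $r\le s$. Put $k=n-r$, so that $r<3k$ and $1\le k<n$. Replacing $M_1$ by $PM_0$ preserves $r$ and the Lefschetz property, so $M_1=PM_0$.

For general $c$, the element $\omega$ is injective on $K_c$. Thus $M^c$ yields a Lefschetz module of size $k$ and middle dimension $r$. If $k\ge3$, minimality gives $r\ge6$, and then $n\ge9$. Hence $k\le2$ and $r\le2k+1$.

On a dense open set $O\subseteq P$, the spaces $K_c$ form a vector bundle of rank $k$ and $\dim PK_c$ is constant. By Lemma 2, this dimension is at most $r\le 2k+1$. So by Lemma 5, for each $c\in O$ there are $a_1,a_2,a_3\in P$ with
$$\dim a_1K_c=k,\qquad\dim(a_1K_c+a_2K_c)=2k,\qquad a_1K_c+a_2K_c+a_3K_c=PK_c.$$
Each of these conditions is open on the irreducible variety $P^3\times O$. We can therefore fix a general triple $a_1,a_2,a_3\in O$ such that
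$$\dim a_1K_{a_2}=k,\qquad\dim(a_1K_{a_3}+a_2K_{a_3})=2k,\tag{9}$$
and such that $PK_c=\sum_ia_iK_c$ for all $c$ in a dense open set $O'\subseteq O$.

The spaces $K_c$ with $c\in O'$ span $M_0$. Otherwise their span, of dimension $n'<n$, would yield a Lefschetz module of size $n'$ whose general kernel still has dimension $k$. Its maximal rank in degree zero would be $n'-k<3k$, making it a smaller counterexample.

It follows that
$$M_1=PM_0=a_1M_0+a_2M_0+a_3M_0.$$
By Lemma 2,
$$a_1K_{a_2}\subseteq a_1M_0\cap a_2M_0,\qquad a_1K_{a_3}+a_2K_{a_3}\subseteq(a_1M_0+a_2M_0)\cap a_3M_0.$$
Now (9) gives
$$y\le r+(r-k)+(r-2k)<2r\le r+s\le y,$$
a contradiction. ∎

### Proof of Theorem A

Suppose that $G$ is not capable. By (2), there is a Lefschetz module of size $n$ with $y=\rho+1$.

We first show that every Lefschetz module of size $n\ge2$ has $y\ge n+2$. For $n\le8$, this follows from Proposition 6. For $n\ge9$, assume $r\le s$ and put $k=n-r$.

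- If $k\le1$, then $y\ge2r\ge2n-2\ge n+2$.
- If $k\ge2$, induction applied to the Lefschetz module obtained from $M^a$ gives $r\ge k+2$. Hence $y\ge2r\ge n+2$.

Thus $\rho>n$.

It remains to show that, with $\ell=\log_2n$,
$$y>n+\frac{2n}{\ell+8\ln(\ell+9)}.\tag{10}$$
This is clear if $y>2n$, so assume that $L=\log_2y\le\ell+1$.

Put $h=1/(4\varepsilon(y))$. Then (5) reads $L=8(h-1-\ln h)$. Since $\ln h\le h/2$, we have $h\le(L+8)/4$. Therefore
$$\frac2{\varepsilon(y)}=L+8+8\ln h<L+8\ln(L+8)-3<\ell+8\ln(\ell+9).$$
Theorem 4 gives $y\ge n/(1-\varepsilon(y))>n+n\varepsilon(y)$, and (10) follows. ∎

## 5. Constructions and the proofs of Theorems B and D

In this section the ground field is $\mathbb F_p$.

### Two elementary constructions

The following are the algebra versions of Magidin's amalgamated products [M, §§4 and 8].

Given two Lefschetz algebras, take the direct sum of their positive-degree parts, with all cross products zero. The sum of the two elements $\omega$ is injective in degree one. Hence
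$$\mu_p(n+n')+1\le(\mu_p(n)+1)+(\mu_p(n')+1).\tag{11}$$

For $n\ge4$, let $B=\mathbb F_p\oplus B_1\oplus\langle\eta\rangle$, where $\dim B_1=n-2$ and the product $B_1\times B_1\to\langle\eta\rangle$ is a nonzero alternating form. The graded tensor product $\Lambda\langle a,b\rangle\otimes B$, truncated above degree three, is a Lefschetz algebra of type $(n,2n-2)$ with $\omega=ab+\eta$. Hence
$$\mu_p(n)+1\le2n-2.\tag{12}$$

**Proof of Theorem D.** By (2) and Proposition 6, $\mu_p(n)+1$ is at least $10,12,12$ for $n=6,7,8$, respectively. Inequality (12) gives equality for $n=6,7$. For $n=8$, use (11) and the case $n=4$ of (12). ∎

### Middle exterior powers

Let $P$ have basis $a_1,b_1,\dots,a_m,b_m$, where $m\ge2$, and put $\omega=\sum a_ib_i$. We use the module
$$\Lambda^{m-1}P\oplus\Lambda^mP\oplus\Lambda^{m+1}P.\tag{13}$$
Multiplication in exterior algebras has supplied extremal examples elsewhere, notably in work of Derksen and Makam [DM] and of Iyengar and Walker [IW].

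Let $R$ be the rank of $\omega$ on (13). The case $m\le2p-2$ of the next lemma, in which $\omega$ is bijective, is contained in [CHI, Proposition A.2]. We use the classical $\mathfrak{sl}_2$ argument.

**Lemma 7.** *We have*
$$R\ge\binom{2m}{m-1}-\binom{2m}{m+1-2p},$$
*where a binomial coefficient with negative lower entry is zero.*

*Proof.* Write $\Lambda P=\bigotimes_i\Lambda\langle a_i,b_i\rangle$. Let $F_i$ act on the $i$th factor by sending $a_ib_i$ to $1$ and killing $1,a_i,b_i$. Put $F=\sum F_i$. Then $\omega F-F\omega$ acts on $\Lambda^jP$ as the scalar $j-m$.

If $v\in\Lambda^{m-1}P$ and $\omega v=0$, induction gives
$$\omega F^jv=-j^2F^{j-1}v\qquad(j\ge1).$$
Thus $F^{p-1}$ embeds $\ker(\omega|\Lambda^{m-1}P)$ in $\Lambda^{m+1-2p}P$. ∎

Put $D=\binom{2m}m$. For $0\le j\le m$,
$$\frac1D\binom{2m}{m-j}=\prod_{i=1}^j\left(1-\frac{2i-1}{m+i}\right)\le e^{-j^2/(2m)}.$$
Lemma 7 therefore implies
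$$\frac RD\ge1-\frac1{m+1}-e^{-(2p-1)^2/(2m)}.\tag{14}$$

Now let $n\ge2m$, and take the direct sum of $\lceil n/R\rceil$ copies of (13). Replace its lowest component by a subspace of dimension $n-2m$ on which $\omega$ is injective. Call the resulting module $N$, and place its components in degrees $1,2,3$.

Form the square-zero extension $A=\Lambda P\oplus N$, truncated above degree three. Here $N\cdot N=0$, and the right action of $\Lambda P$ on $N$ is determined by graded commutativity.

We have $\dim A_1=n$. Since $m\ge2$, multiplication by $\omega$ is injective on $P$, and hence on $A_1$. So $A$ is a Lefschetz algebra, and Lemma 1 gives
$$\mu_p(n)+1\le\binom{2m}2+\left\lceil\frac nR\right\rceil D\le\frac DR\,n+2m^2+4^m.\tag{15}$$

**Proof of Theorem B.** Theorem A gives the lower bound for every odd prime.

For the upper bound, put $\ell=\log_2n$ and
$$m=\lfloor\ell/2-\log_2\ell\rfloor.$$
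Then $4^m\le n/\ell^2$ and $m\le0.73\ln n$. For large $n$, every $p\ge\sqrt{\ln n\,\ln\ln n}$ therefore satisfies $(2p-1)^2\ge4m\ln m$. By (14),
$$\frac DR\le1+\frac1m+O(m^{-2})=1+\frac2\ell+O\!\left(\frac{\log\ell}{\ell^2}\right),$$
with absolute implied constants. Substituting in (15) gives the upper bound. The statement about $\min_p\mu_p(n)$ follows because the lower bound holds for all odd $p$. ∎

## 6. A fixed prime

The limit $c_p$ exists by (11) and Fekete's lemma. By (15), we have $c_p\le D/R$ for every $m\ge2$.

Taking $m=2p-2$ in Lemma 7 gives $c_p\le1+1/(2p-2)$. Taking $m=\lfloor p^2/\ln p\rfloor$ makes the exponential term in (14) at most $p^{-2+2/p}$. This gives $c_p\le1+O(p^{-2}\log p)$.

By (2), the following proposition completes the proof of Theorem C. Its proof lengthens a module until the identity $\omega^p=0$ can be used.

**Proposition 8.** *Over $\overline{\mathbb F}_p$, a Lefschetz module of size $n$ satisfies*
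$$y-n\ge\frac{n}{p\,16^{p-1}}.$$

*Proof.* In any module, $\operatorname{rank}\omega$ is at most the middle dimension. This follows by passing to a Lefschetz module and applying Theorem 4. Applied to $M^a$, it gives $\operatorname{rank}(\omega|K_a)\le r$. Since $K_a$ has codimension $r$, we obtain the first inequality below, and the second follows by duality:
$$\operatorname{rank}\omega\le2r,\qquad\operatorname{rank}\omega\le2s.\tag{16}$$

Now fix $\omega$ and consider longer graded $\Lambda P$-modules $L=L_0\oplus\dots\oplus L_t$, with $t\ge2$. For real numbers $N$ and $e\ge0$, say that $L$ has *bounds $(N,e)$* if
$$\dim L_i\le N+e\quad(0\le i\le t),\qquad\operatorname{rank}(\omega|L_i)\ge N\quad(0\le i\le t-2).$$

**Claim.** *Such an $L$ yields a module $L'=L'_0\oplus\dots\oplus L'_{t+1}$ with bounds $(N/2-e,\,2e)$.*

Take a general $a\in P$ and put $r_i=\operatorname{rank}(a|L_i)$ for $0\le i<t$. Applying (16) to three consecutive components gives $r_i\ge N/2$. Since $r_i+r_{i+1}\le N+e$, we have
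$$N/2\le r_i\le N/2+e.$$

Define
$$L'_0=\ker(a|L_0),\qquad L'_i=aL_{i-1}\quad(1\le i\le t),\qquad L'_{t+1}=L_t/aL_{t-1}.$$
By Lemma 2, the components of degree at most $t$ form a submodule of $L$. Define the remaining action, from $L'_t$ to $L'_{t+1}$, by
$$c\cdot(av)=[cv]\qquad(c\in P,\ v\in L_{t-1}).$$
This is well defined, again by Lemma 2. For $u\in L_{t-2}$ and $b,c\in P$,
$$c\cdot\bigl(b\cdot(au)\bigr)=-[cbu].\tag{17}$$
Thus every element of $P$ acts with square zero, and $L'$ is a $\Lambda P$-module.

Every component of $L'$ has dimension at most $N/2+e$. The rank of $\omega$ is:

- at least $N-r_0$ on $L'_0$;
- at least $r_{i-1}-e$ on $L'_i$ for $1\le i\le t-2$, because $\dim\ker(\omega|L_i)\le e$;
- at least $N-r_{t-1}$ on $L'_{t-1}$, by (17).

Each of these numbers is at least $N/2-e$. This proves the claim.

Start with the given Lefschetz module. It has bounds $(n,e)$, where $e=y-n\ge0$. After $j$ applications of the claim, we have a module with top degree $j+2$ and bounds $(N_j,e_j)$. By induction,
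$$e_j=2^je,\qquad N_j\ge2^{-j}n-2^je.$$

Take $j=2p-2$. The map $\omega^p$ from degree $0$ to degree $2p$ is a composite of $p$ maps. The first has rank at least $N_j$, and each of the others has kernel of dimension at most $e_j$. Its rank is therefore at least
$$N_j-(p-1)e_j\ge2^{-j}n-p\,2^je.$$

On the other hand, $\omega$ is a sum of commuting elements of square zero, so $\omega^p=0$ in characteristic $p$. Hence $e\ge n/(p\,4^j)=n/(p\,16^{p-1})$. ∎
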